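\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\euc}{{\cal E}(2)}
\newcommand{\semi}{D_4\dot{+}T^2}
\newcommand{\F}{{\cal F}}
\newcommand{\MT}{\vec M_T}
\newcommand{\ME}{\vec M_E}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\vp}{\varpi}
\newcommand{\vb}{\bar\varpi}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newenvironment{pf}{\noindent{\bf Proof.}\begin{quote}}{$\Box$\end{quote}}

\begin{document}

\begin{center}
{\bf Hidden Rotations Impose Finitely Many Constraints\\
on Neumann Normal Forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf ABSTRACT}
A Euclidean-symmetric bifurcation problem posed on a square with Neumann
boundary conditions has a normal form that is constrained by hidden
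translations and hidden rotations. Crawford proved that the rotations add
nothing when the critical modes carry an irreducible representation of
$\semi$. We remove the irreducibility hypothesis. For any finite set of
critical wavenumbers, the rotations add only finitely many linear relations
among the Taylor coefficients of the Neumann normal form, and these relations
suffice for a smooth Euclidean-symmetric extension. With periodic boundary
conditions, by contrast, infinitely many relations can occur. For a fixed
number of critical wavenumbers, the largest being $\kappa$, every relation has
degree $O(\kappa^{1+\epsilon})$. The exponent one cannot be lowered for two or
more wavenumbers. For all twelve-dimensional eigenspaces with a single
wavenumber, beginning with $\kappa^2=25$ and $\kappa^2=50$, we list the
relations to all orders: there are exactly seven or exactly four. We also
determine the rectangles for which finiteness always holds, and prove it for
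cubes when no critical wavenumber is an integer.
\begin{center}
keywords: bifurcation, hidden symmetry, Neumann boundary conditions,
mode interaction
\end{center}

\tableofcontents

\section{Introduction}

Let $\F$ be a map, on an infinite-dimensional space of plane waves, that
commutes with the Euclidean group $\euc$. The waves satisfying Neumann boundary
conditions (NBC) on a square form a finite-dimensional fixed point subspace
$V_N$. We ask which maps on $V_N$ have the form
\begin{equation}
f=\F|_{V_N}.\label{eq:f}
\end{equation}

The question comes from pattern formation in containers, and in particular from
experiments on parametrically forced surface waves.\cite{sim,cgl} A solution
with NBC on $[0,\pi]^2$ extends by reflection to a solution with periodic
boundary conditions (PBC) on $[-\pi,\pi]^2$, and from there to the plane. The
first extension reveals the symmetry $\semi$ of the periodic problem. The
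effects of these hidden translations are well
understood.\cite{fuj,arm,cggks,c0,gs} The second extension reveals the
rotations as well, and their effects are the subject of this paper.

Crawford\cite{c1} showed that if the periodic critical modes carry an
irreducible representation of $\semi$, then every $\semi$-equivariant map
extends to an $\euc$-equivariant one. Under the same hypothesis he determined
the maps (\ref{eq:f}). The hypothesis fails for mode interactions, and also for
a single wavenumber $\kappa$ when $\kappa^2$ is a sum of two squares in more
than one way. In a sequel,\cite{c2} he treated the periodic problem for two
irreducible representations. When they share a wavenumber, a homogeneous map
extends exactly when it commutes with each rotation on the periodic states
which that rotation keeps periodic. Dawes, Matthews and Rucklidge\cite{dmr}
used this work to study superlattice patterns, and Dionne, Silber and
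Skeldon\cite{dss} took account of hidden symmetries on the hexagonal lattice.
These results concern PBC. To our knowledge, it has not been determined how
much of the rotational structure survives with NBC in the reducible case.

We show that only finitely much survives. Theorem~\ref{th:main} states that,
for an arbitrary representation, Crawford's extension theorem remains true on
$V_N$ apart from finitely many linear conditions, all below an explicit degree.
Theorem~\ref{th:twelve} lists these conditions for the smallest reducible
representations with one wavenumber. Theorem~\ref{th:other} treats other
containers. We begin by fixing the spaces and maps involved.

\subsection{Representations of $\euc$ and $\semi$}

Identify wave vectors with complex numbers. Fix finitely many positive critical
wavenumbers, each the length of a Gaussian integer, and let $\kappa$ be the
largest. Let $A_c$ be the union of the circles with these radii, and put
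\[
A=A_c\cap\Z[i],\qquad N=|A|.
\]
As in references \cite{c1,c2}, the critical eigenspace $V$ consists of the
functions $z:A_c\to{\bf C}$ with $z(-k)=\overline{z(k)}$ and finite norm
$\sum_k|z(k)|$. Such a function stands for the field
$\sum_kz(k)e^{ik\cdot r}$, so there is one critical eigenvector for each wave
vector. A translation by $v$ multiplies $z(k)$ by $e^{-ik\cdot v}$, and
$\gamma\in O(2)$ acts by $(\gamma z)(k)=z(\gamma^{-1}k)$.

The states with PBC form the subspace $V_P$ of functions supported in $A$. It
carries a representation of $\semi$, where $D_4$ is the point group of
$\Z[i]$. Let $G\subset D_4$ be the group of order four generated by the
reflections in the two axes. The states with NBC form the subspace $V_N$ of
$G$-invariant functions in $V_P$. These functions are real, so $V_N$ has one
real coordinate $u_O$ for each $G$-orbit $O\subset A$, namely the common value
of $z$ on $O$. Equivariant maps preserve both subspaces. We write $f_O$ for the
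components of a map on $V_N$.

``Smooth map'' will mean a $C^\infty$ germ at the origin. Define
\begin{align*}
\MT&=\{F|_{V_N}:\ F\mbox{ smooth and $\semi$-equivariant on }V_P\},\\
\ME&=\{\F|_{V_N}:\ \F\mbox{ smooth and $\euc$-equivariant on }V\}.
\end{align*}
Then $\ME\subset\MT$. Let $\MT^d$ and $\ME^d$ be the corresponding spaces
obtained from continuous homogeneous polynomial maps of degree $d$. The Taylor
terms of an equivariant map are equivariant, so those of $f\in\ME$ lie in
$\ME^d$, and similarly for $\MT$. We call $\dim(\MT^d/\ME^d)$ the number of
{\em rotational constraints} of degree $d$.

\subsection{Equivariant maps and polygons}

A {\em polygon} of degree $d$ is a pair $(k,\mu)$, where $k\in A$ and $\mu$ is
a multiset of $d$ vectors of $A$, called edges, whose sum is $k$. We regard
$\mu$ as a function on ${\bf C}$ giving multiplicities, and write
$z^\mu=\prod_qz(q)^{\mu(q)}$. Two polygons are {\em congruent} if an element of
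$O(2)$ takes one to the other. The next lemma restates Melbourne's description
of Euclidean equivariants, which is recorded in references \cite{c1,c2}.

\begin{lemma}\label{lem:mel}
The $\semi$-equivariant polynomial maps of degree $d$ on $V_P$ are the maps
\begin{equation}
F(z)(k)=\sum_\mu c(k,\mu)\,z^\mu,\label{eq:poly}
\end{equation}
where $c$ is a real $D_4$-invariant function on polygons of degree $d$. Such a
map extends to an $\euc$-equivariant polynomial map on $V$ if and only if $c$
is constant on congruence classes.
\end{lemma}
\begin{pf}
Translation symmetry removes the monomials whose edges do not sum to $k$, and
$D_4$ symmetry makes $c$ invariant. Reality of the field gives
$c(-k,-\mu)=\overline{c(k,\mu)}$, so $c$ is real. These conditions are clearly
sufficient.

Suppose $F$ extends, and $(\gamma k,\gamma\mu)$ is also a polygon. If $z$ is
supported on the edges of $\mu$ and their negatives, then $z$ and $\gamma z$
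lie in $V_P$, and $F(\gamma z)(\gamma k)=F(z)(k)$. Comparing coefficients gives
$c(\gamma k,\gamma\mu)=c(k,\mu)$. Conversely, if $c$ is constant on classes,
extend it by $O(2)$-invariance to all images of polygons, and by zero
elsewhere. Then (\ref{eq:poly}) defines an equivariant polynomial on $V$, whose
value at $z$ has norm at most $\max|c|\,(\sum_k|z(k)|)^d$.
\end{pf}

On $V_N$ the term $z^\mu$ becomes $u^\alpha=\prod_Ou_O^{\alpha_O}$, where
$\alpha_O$ is the number of edges in $O$. We call $s=(Gk,\alpha)$ the
{\em shadow} of $(k,\mu)$, and $(k,\mu)$ a {\em lift} of $s$. For fixed $k$,
the coefficient of $u^\alpha$ in $f_{Gk}$ is the sum of $c(k,\mu)$ over the
lifts $(k,\mu)$ of $s$.

Write $O=\{\pm l_O\pm in_O\}$ with $l_O,n_O\geq0$. The signs of the two
components of an edge can be chosen independently within its orbit. Hence
$(O_*,\alpha)$ is a shadow exactly when the system
\begin{equation}
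c_*l_{O_*}+\sum_{l_O>0}c_Ol_O=0,\qquad c_*=\pm1,\quad |c_O|\leq\alpha_O,\quad
c_O\equiv\alpha_O\pmod 2\label{eq:signs}
\end{equation}
and the same system with $n$ in place of $l$ are both solvable. Here $c_O$ is
the number of plus signs less the number of minus signs among the edges in $O$.
This is the familiar selection rule of hidden translation
symmetry.\cite{arm,gs}

For a shadow $s=(O,\alpha)$, let $Y_s$ be the sum of the distinct $D_4$-images
of the map whose only nonzero component is $f_O=u^\alpha$. Taking $c$ in
Lemma~\ref{lem:mel} to be the indicator of a $D_4$-orbit, or of a congruence
class, gives the following description.

\begin{lemma}\label{lem:span}
The distinct maps $Y_s$ of degree $d$ form a basis of $\MT^d$. The subspace
$\ME^d$ is spanned by one map for each congruence class. That map is a
combination, with strictly positive coefficients, of the $Y_s$ for which $s$ is
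the shadow of a member of the class.
\end{lemma}

\section{Neumann boundary conditions and hidden rotation symmetry}

We make no assumption on the representation of $\semi$ carried by $V_P$. Put
\begin{equation}
L=\min\{N/4,\ 1+\log_5\kappa\},\qquad D=28\,L\,\kappa\sqrt N.\label{eq:D}
\end{equation}

\begin{theorem}\label{th:main}
For every finite set of critical wavenumbers the following statements hold.
\begin{enumerate}
\item $\ME^d=\MT^d$ for all $d\geq D$.
\item A smooth map $f\in\MT$ belongs to $\ME$ if and only if its Taylor term of
degree $d$ belongs to $\ME^d$ for each $d<D$.
\end{enumerate}
Thus $\ME$ has finite codimension in $\MT$. In particular, a smooth
$\semi$-equivariant map with no Taylor terms of degree less than $D$ agrees on
$V_N$ with a smooth $\euc$-equivariant map.
\end{theorem}
\begin{pf}
The two parts are Lemmas \ref{lem:tri} and \ref{lem:smooth} below.
\end{pf}

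The idea is to lift each shadow to a polygon that is almost symmetric in the
axes. A hidden rotation must spoil this symmetry, and so it spreads the edges
more evenly over the orbits. The spanning set of Lemma~\ref{lem:span} then
contains a triangular system.

\subsection{Nearly symmetric polygons}

For a finitely supported real function $w$ on ${\bf C}$, let $\|w\|$ be its
$\ell^2$ norm and $Pw$ its average over $G$. Then $P$ is an orthogonal
projection, and we measure the asymmetry of $w$ by
\[
\Delta(w)=\|w-Pw\|.
\]
Note that $\|gw-w\|\leq2\Delta(w)$ for $g\in G$. Let $K\leq\kappa$ be the
largest of the mode numbers $l_O,n_O$.

\begin{lemma}\label{lem:lift}
Every shadow, of any degree, has a lift $(k,\mu)$ with $\Delta(\mu)<7K$.
\end{lemma}
\begin{pf}
\begin{enumerate}
\item We use a pigeonhole argument from the theory of linear Diophantine
equations.\cite{lam,dgs} Let $X$ and $Y$ be lists of integers in $[1,K]$.
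Suppose that $X$ has at least $K$ entries and that its sum is at most that of
$Y$. For each partial sum $X_j$, $0\leq j\leq K$, take the least partial sum of
$Y$ that is at least $X_j$. It exceeds $X_j$ by at most $K-1$. Two of these
$K+1$ excesses are equal, so $X$ and $Y$ have nonempty sublists with equal
sums.

\item Choose a solution of (\ref{eq:signs}) that minimizes $\sum|c_O|$. Let $X$
contain $\lfloor c_O/2\rfloor$ copies of $l_O$ for each $c_O>0$. Let $Y$
contain $\lceil|c_O|/2\rceil$ copies of $l_O$ for each $c_O<0$, and one copy of
$l_{O_*}$ if $c_*l_{O_*}<0$. The positive and negative terms of
(\ref{eq:signs}) have the same total $S$ in absolute value. The sum of $X$ is
at most $S/2$, and that of $Y$ is at least $S/2$.

Suppose $X$ has at least $K$ entries, and take sublists as in step 1. Lower the
corresponding coefficient by 2 for each entry used from $X$, and raise it by 2
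for each entry used from $Y$. This gives another solution of (\ref{eq:signs})
in which no $|c_O|$ has grown and at least one has decreased, a contradiction.
Hence
\[
\sum_{c_O>0}\lfloor c_O/2\rfloor\leq K-1.
\]
By symmetry the same bound holds for the negative coefficients.

\item At most $K(K+1)$ orbits have $l_O>0$. Splitting off the remainders of the
$c_O$ modulo 2 therefore gives
\[
\Big(\sum c_O^2\Big)^{1/2}\leq2\sqrt2\,(K-1)+\sqrt{K(K+1)}<4K.
\]
Choose a solution $c'_O$ for the imaginary parts in the same way. Put $c_O=0$
if $l_O=0$, and $c'_O=0$ if $n_O=0$.

\item Let $m_O=\max\{|c_O|,|c'_O|\}$. Then $m_O\leq\alpha_O$ and
$m_O\equiv\alpha_O\pmod2$. In each orbit choose $m_O$ edges whose signs have
the net counts $c_O$ and $c'_O$. These edges form a multiset $\mu_0$ whose sum
lies in $O_*$, and $\|\mu_0\|^2\leq\sum m_O^2<32K^2$.

An even number of edges remains to be chosen in each orbit. Use complete copies
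of the orbit, followed if necessary by one pair $\{q,-q\}$. The sum is
unchanged, so we obtain a lift $(k,\mu)$. Complete orbits do not contribute to
$\mu-P\mu$. A leftover pair occurs only in an orbit of four elements, and there
are at most $K^2$ such orbits. Each pair contributes a function of norm 1
supported on its orbit. Hence $\Delta(\mu)<4\sqrt2K+K<7K$.
\end{enumerate}
\end{pf}

The next lemma says that a function on $A$ cannot be nearly symmetric both
before and after a hidden rotation.

\begin{lemma}\label{lem:gap}
Let $\gamma\in O(2)$, $\gamma\notin D_4$. If $w$ and $\gamma w$ are both
supported in $A$, then
\[
\|w\|\leq2L\,\big(\Delta(w)+\Delta(\gamma w)\big).
\]
\end{lemma}
\begin{pf}
\begin{enumerate}
\item Assume $w\neq0$. The map $\gamma$ has the form $q\mapsto\zeta q$ or
$q\mapsto\zeta\bar q$, with $|\zeta|=1$. It takes a nonzero Gaussian integer to
another, so $\zeta\in\Q(i)$. Since $\gamma\notin D_4$, the number $\zeta$ is
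not a unit of $\Z[i]$. Let $\sigma q=\bar q$ and
$\sigma'=\gamma^{-1}\sigma\gamma$. Then $\rho=\sigma'\sigma$ is multiplication
by $\zeta^{2}$ or $\zeta^{-2}$, and
\begin{equation}
\|\rho w-w\|=\|\sigma w-\sigma'w\|\leq2\Delta(w)+2\Delta(\gamma w).
\label{eq:rho}
\end{equation}

\item Suppose $q,\rho q,\ldots,\rho^{m-1}q$ all lie in $A$. We claim that
$m\leq L$. Since $\zeta\bar\zeta=1$, the valuations of $\zeta$ at conjugate
Gaussian primes are opposite. So $\rho$ has valuation at most $-2$ at some
prime $\vp$ that is not associate to $\vb$. Such a prime has $|\vp|^2\geq5$.
Now $\vp^{2(m-1)}$ divides $q$, which gives $5^{m-1}\leq\kappa$. Moreover, the
$4m$ vectors $i^h\rho^jq$ are distinct elements of $A$, so $m\leq N/4$.

\item Let $e(q)=w(q)-w(\rho q)$. By step 2, for each $q\in A$ we have
$w(\rho^mq)=0$ for some $m\leq L$. Therefore
$|w(q)|\leq\sum_{j<\lfloor L\rfloor}|e(\rho^jq)|$. Taking norms gives
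$\|w\|\leq L\|e\|=L\|\rho w-w\|$, and (\ref{eq:rho}) completes the proof.
\end{enumerate}
\end{pf}

\subsection{Extension from $V_N$ to $V$}

\begin{lemma}\label{lem:tri}
If $d\geq D$, then $\ME^d=\MT^d$.
\end{lemma}
\begin{pf}
\begin{enumerate}
\item Let $s$ be a shadow of degree $d$, and take the lift $(k,\mu)$ of
Lemma~\ref{lem:lift}. Suppose that $\gamma\notin D_4$ and that
$(\gamma k,\gamma\mu)$ is a polygon. Since $d\leq\sqrt N\|\mu\|$,
Lemma~\ref{lem:gap} gives $\Delta(\mu)+\Delta(\gamma\mu)\geq14\kappa$. As
$\Delta(\mu)<7\kappa$, it follows that
\begin{equation}
\Delta(\gamma\mu)>\Delta(\mu).\label{eq:strict}
\end{equation}

\item The quantity
\[
Q=\|\mu\|^2-\Delta(\mu)^2=\|P\mu\|^2=\sum_O\alpha_O^2/|O|
\]
depends only on the shadow, and it is $D_4$-invariant. Since
$\|\gamma\mu\|=\|\mu\|$, inequality (\ref{eq:strict}) shows that the shadow of
$(\gamma k,\gamma\mu)$ has smaller $Q$ than $s$. By Lemma~\ref{lem:span}, the
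class of $(k,\mu)$ therefore supplies an element of $\ME^d$ of the form
\[
b\,Y_s+\sum_{Q(s')<Q(s)}b_{s'}Y_{s'},\qquad b>0.
\]
There are finitely many shadows of degree $d$. Induction on $Q$ shows that
every $Y_s$ lies in $\ME^d$.
\end{enumerate}
\end{pf}

For smooth maps we need two standard results. Let $I_1,\ldots,I_r$ be
homogeneous generators, of positive degree, for the polynomial invariants of
the compact group $\semi$ on $V_P$. Let $X_j$ be finitely many homogeneous
generators for its polynomial equivariants. By the theorems of Schwarz and
Po\'enaru,\cite{gss} every smooth equivariant map has the form
$\sum_jh_j(I_1,\ldots,I_r)X_j$ with $h_j$ smooth. By the Malgrange preparation
theorem,\cite{gg} for each $n\geq1$ every smooth germ on ${\bf R}^r$ can be
written as
\begin{equation}
h(y)=\sum_{0\leq\beta_1,\ldots,\beta_r<n}y^\beta\,h_\beta(y_1^n,\ldots,y_r^n)
\label{eq:mal}
\end{equation}
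with $h_\beta$ smooth.

\begin{lemma}\label{lem:smooth}
A map $f\in\MT$ lies in $\ME$ if and only if its Taylor terms of degree $d<D$
lie in $\ME^d$.
\end{lemma}
\begin{pf}
Only sufficiency needs proof. Let $f=F|_{V_N}$, and fix an integer
$n\geq D+1$.
\begin{enumerate}
\item The form $\langle z,z'\rangle=\sum_kz(k)\overline{z'(k)}$ is real,
continuous and $\euc$-invariant on $V$. Let $d\geq D+1$ be the degree of
$I_i^n$. Its gradient on $V_P$ is equivariant of degree $d-1$. By
Lemma~\ref{lem:tri} this gradient agrees on $V_N$ with an $\euc$-equivariant
polynomial ${\cal G}_i$. Then $J_i(z)=\langle{\cal G}_i(z),z\rangle/d$ is
$\euc$-invariant, and Euler's identity gives $J_i=I_i^n$ on $V_N$.

\item Apply (\ref{eq:mal}) to each $h_j$. Then write each resulting function as
its value at 0 plus $\sum_iy_ih_{j\beta i}(y)$. This gives
\[
F=F_0+\sum_{j,\beta,i}h_{j\beta i}(I_1^n,\ldots,I_r^n)\;I_i^nI^\beta X_j,
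\]
where $F_0$ is an equivariant polynomial. Each $I_i^nI^\beta X_j$ is
homogeneous of degree at least $n$, so it agrees on $V_N$ with an
$\euc$-equivariant polynomial. Replace it by that polynomial, and replace the
arguments of $h_{j\beta i}$ by $J_1,\ldots,J_r$. This shows that
$(F-F_0)|_{V_N}\in\ME$.

\item The terms of $F_0|_{V_N}$ of degree less than $D$ are those of $f$, so
they lie in $\ME$ by hypothesis. The other terms lie in $\ME$ by
Lemma~\ref{lem:tri}.
\end{enumerate}
\end{pf}
This completes the proof of Theorem~\ref{th:main}. If $F$ depends smoothly on
bifurcation parameters, they are carried through the proof as extra arguments
of the functions $h$.

\subsection{Discussion}

The theorem has no counterpart on $V_P$. Suppose that $k,k'\in A$ have equal
length and lie in different $D_4$-orbits. By Lemma~\ref{lem:mel}, the
coefficient of $z(k)|z(k)|^{2m}$ in $F(z)(k)$ must equal the corresponding
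coefficient for $k'$. This is a constraint in every odd degree. It arises
because a hidden rotation takes one periodic state to another, which is the
mechanism identified in reference \cite{c2}. With NBC that mechanism is absent:
by Lemma~\ref{lem:gap}, no $\gamma\in O(2)$ outside $D_4$ takes a nonzero state
of $V_N$ into $V_N$. The constraints that remain concern only a finite jet at
the origin.

A circle of radius at most $\kappa$ contains $O(\kappa^\epsilon)$ lattice
points, for every $\epsilon>0$.\cite{hw} So $D=O(\kappa^{1+\epsilon})$ for a
fixed number of critical wavenumbers, and $D=O(\kappa)$ for fixed $N$. Linear
growth does occur.

\begin{proposition}\label{pr:sharp}
Let the critical wavenumbers be $5$ and $\kappa=5m$, where $m=2^j$ and
$j\geq1$. The highest degree of a rotational constraint is at least $\kappa/5$
and less than $824\kappa$.
\end{proposition}
\begin{pf}
Here $N=24$, so $D<824\kappa$. For $q=5$ and for $q=3+4i$, consider the term
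$u_{Gq}^m$ in the component $f_{G(mq)}$. If $m$ vectors of length 5 have sum
$mq$, then all of them equal $q$. So each of the two coefficients is the value
of $c$ on a single polygon. The two polygons are congruent, and hence the
coefficients are equal on $\ME^m$. The two shadows are not related by $D_4$, so
the coefficients are independent on $\MT^m$.
\end{pf}

\section{Twelve-dimensional representations of $\semi$}

For a single critical wavenumber, the smallest reducible case is $N=12$. These
are the $[4,8]$ and $[8,4]$ interactions of reference \cite{c2}. By unique
factorization in $\Z[i]$, we have $N=12$ exactly when $\kappa^2$ has just one
prime factor $p\equiv1\pmod4$, and $p$ occurs to the second power. Write
\[
p=\vp\vb,\qquad \vp=a+ib,\qquad a>b>0,
\]
so that $a+b$ is odd. After division by a common integer factor, which does not
affect the problem,
\[
A=\{i^h\omega\vp^2,\ i^h\omega p,\ i^h\omega\vb^2:\ 0\leq h\leq3\}.
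\]
Here $\omega=1$ if $\kappa$ is an integer (case I), and $\omega=1+i$ otherwise
(case II). Put $v=\omega\vp^2$. Two of the $G$-orbits are $O_3=Gv$ and
$O_4=G(iv)$. The others are $O_1=\{\pm p\}$ and $O_2=\{\pm ip\}$ in case I, and
$O_0=G(\omega p)$ in case II. We write $u_j$ and $f_j$ for the coordinates and
components, and $[m]f_j$ for the Taylor coefficient of a monomial $m$ in $f_j$.

\subsection{The complete list of constraints}

\begin{theorem}\label{th:twelve}
Assume there is one critical wavenumber and $N=12$. A smooth map $f\in\MT$ lies
in $\ME$ if and only if it satisfies the following independent relations.
\begin{enumerate}
\item Case I, with $m_1=u_1^au_2^bu_3^au_4^b$ and
$m_2=u_1^{a-b}u_2^{a+b}u_3^{a+b}u_4^{a-b}$:
\begin{align*}
[u_1]f_1&=[u_3]f_3,\\
[u_1u_3^2]f_1&=2\,[u_1^2u_3]f_3,&[u_1u_4^2]f_1&=2\,[u_1^2u_4]f_4,\\
[m_1/u_1]f_1&=2\,[m_1/u_3]f_3,&[m_1/u_2]f_2&=2\,[m_1/u_4]f_4,\\
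[m_2/u_1]f_1&=2\,[m_2/u_4]f_4,&[m_2/u_2]f_2&=2\,[m_2/u_3]f_3.
\end{align*}
\item Case II, with $m_1=u_0^{a+b}u_3^au_4^b$ and
$m_2=u_0^{2a}u_3^{a+b}u_4^{a-b}$:
\begin{align*}
[u_0]f_0&=[u_3]f_3,\qquad [u_0u_3^2]f_0=[u_0^2u_3]f_3,\\
[m_j/u_0]f_0&=[m_j/u_3]f_3+[m_j/u_4]f_4\qquad(j=1,2).
\end{align*}
\end{enumerate}
In both cases the relations have degrees $1$, $3$, $2(a+b)-1$ and $4a-1$.
\end{theorem}
\begin{pf}
By Theorem~\ref{th:main} it is enough to treat homogeneous maps. This is done
in Lemmas \ref{lem:free} and \ref{lem:exc} below.
\end{pf}

Adding the edge $-k$ to a polygon $(k,\mu)$ gives a {\em closed polygon} $\Pi$,
that is, a multiset in $A$ with sum zero, with one edge marked. Let $\beta_j$
be the number of edges of $\Pi$ in $O_j$. The shadow is determined by $\beta$
and the orbit of the marked edge.

Give the vector $i^h\omega p\,(\vp/\vb)^j$ the {\em level} $j$, so that $A$
consists of the levels $-1$, $0$ and $1$. An isometry that takes some vector of
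$A$ into $A$ acts on levels by $j\mapsto\pm j+j_0$, and it lies in $D_4$
exactly when $j_0=0$. The reflection
\[
\tau(\omega q)=\omega\,(\vp/\vb)\,\bar q
\]
exchanges levels 0 and 1.

For a Gaussian integer $x=x_1+ix_2$, let $\langle x;q\rangle$ be the multiset
with $|x_1|$ copies of ${\rm sgn}(x_1)\,q$ and $|x_2|$ copies of
${\rm sgn}(x_2)\,iq$. Its sum is $xq$. For $t\in\Z[i]$ define
\begin{equation}
\Pi_t=\langle\vp t;\omega p\rangle+\langle-\vb t;v\rangle.\label{eq:Pit}
\end{equation}
This is a closed polygon, and
\begin{equation}
i\Pi_t=\Pi_{it},\qquad\tau\Pi_t=\Pi_{-\bar t}.\label{eq:sym}
\end{equation}
Since $\vp$ and $\vb$ are coprime, every closed polygon in levels 0 and 1
consists of some $\Pi_t$ together with opposite pairs $\{q,-q\}$. The
polygons $\Pi_1$ and $\Pi_{1+i}$ have the edge counts of $m_1$ and $m_2$.

Call a closed polygon {\em exceptional} if it is a $D_4$-image of one of the
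following: a single opposite pair; one pair at level 0 together with one at
level 1; $\Pi_1$; or $\Pi_{1+i}$.

\begin{lemma}\label{lem:free}
If $s$ is the shadow of a marked closed polygon that is not exceptional, then
$Y_s\in\ME$.
\end{lemma}
\begin{pf}
\begin{enumerate}
\item We first find the congruence classes. If a marked polygon $\pi$ has edges
at both levels $\pm1$, then every congruence has $j_0=0$, and the class is
$D_4\pi$. Otherwise we may reflect $\pi$ so that it lies in levels 0 and 1. Its
class is then
\begin{equation}
D_4\pi\cup D_4\tau\pi.\label{eq:class}
\end{equation}
If both levels occur, this follows from the action on levels. If only one
occurs, $\pi$ consists of opposite pairs on two perpendicular lines. It is then
symmetric about its marked edge, so a congruent copy is determined by its
marked edge, and (\ref{eq:class}) follows again.

Call $\Pi$ {\em good} if some closed polygon with the same $\beta$ has edges at
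both levels $\pm1$. By Lemma~\ref{lem:span}, $Y_s\in\ME$ for every marking of a
good polygon. By (\ref{eq:class}) and Lemma~\ref{lem:span}, the same holds for
a polygon $\Pi$ in levels 0 and 1 if $\tau\Pi$ is good. It remains to show that
$\Pi$ or $\tau\Pi$ is good whenever such a $\Pi$ is not exceptional.

\item Let $\Pi$ consist of $\Pi_t$, $r_0$ pairs at level 0 and $r_1$ pairs at
level 1. If $r_1\geq2$, or if $r_1\geq1$ and $t\neq0$, reflect one of the pairs
at level 1 in an axis. This shows that $\Pi$ is good. The same argument for
$\tau\Pi$ applies with $r_0$ in place of $r_1$. The cases left with $t=0$ are
exceptional, so we may assume $\Pi=\Pi_t$ with $t\neq0$.

\item Next we describe all closed polygons with a given $\beta$. An edge in
$O_3$ has the form $\pm\re v\pm i\,\im v$, and an edge in $O_4$ has the form
$\pm\re(iv)\pm i\,\im(iv)$. The edge has level 1 if its two signs agree, and
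level $-1$ otherwise. Let $y'=c_3+ic_4$ record the net counts of the first
signs in $O_3$ and $O_4$. Let $y''$ record those of the second signs. These
edges then have the sum $\re(vy')+i\,\im(vy'')$.

The edges at level 0 have components in $\{0,\pm p\}$. So $p$ divides
$\re(vy')$ and $\im(vy'')$. Reducing modulo $\vb$ shows that
\[
y'=-\vb t',\qquad y''=-\vb t''
\]
for some $t',t''\in\Z[i]$. The polygon closes exactly when the edges at level 0
have the sum
\begin{equation}
p\,\re(\omega\vp t')+ip\,\im(\omega\vp t'').\label{eq:zero}
\end{equation}
If level $-1$ is absent then $t'=t''$, and if level 1 is absent then $t'=-t''$.
For $\Pi_t$ we have $t'=t''=t$.

Hence $\Pi_t$ is good if we can change the signs of its real parts so as to
replace $t$ by some $t'\neq\pm t$. This is possible if $t'\equiv t\pmod2$,
\begin{equation}
|\re\vb t'|\leq|\re\vb t|,\qquad|\im\vb t'|\leq|\im\vb t|,\label{eq:dom1}
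\end{equation}
and
\begin{equation}
\begin{array}{ll}
|\re\vp t'|\leq|\re\vp t|&\mbox{(case I)},\\[2pt]
|\re\vp t'-\im\vp t'|\leq|\re\vp t|+|\im\vp t|&\mbox{(case II)}.
\end{array}\label{eq:dom2}
\end{equation}

\item By (\ref{eq:sym}) we may take $t=t_1-it_2$ with $t_1\geq t_2\geq0$. The
values with $t_1=1$ are exceptional, so let $t_1\geq2$. If $t_1=t_2$, then
$t'=(1-2/t_1)\,t$ meets all the conditions. If $t_1>t_2$, take $t'=t-2$. We
have
\begin{align*}
\vb t&=(at_1-bt_2)-i(bt_1+at_2),\\
\vp t&=(at_1+bt_2)+i(bt_1-at_2).
\end{align*}
Since $at_1-bt_2\geq a$ and $bt_1+at_2\geq2b$, the inequalities (\ref{eq:dom1})
hold. Passing from $t$ to $t'$ lowers $|\re\vp t|$ by $2a$, and raises
$|\im\vp t|$ by at most $2b<2a$. So (\ref{eq:dom2}) holds as well, and $\Pi_t$
is good.
\end{enumerate}
\end{pf}

\begin{lemma}\label{lem:exc}
Every lift of the shadow of an exceptional polygon is exceptional. The
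coefficients of these shadows in $\ME$ are subject to exactly the relations of
Theorem~\ref{th:twelve}.
\end{lemma}
\begin{pf}
We use the notation of step 3 above. By (\ref{eq:sym}) and (\ref{eq:class}), a
polygon congruent to an exceptional one is exceptional. Once the first
assertion is proved, $\ME^d$ is therefore the direct sum of two spaces. One is
spanned by the $Y_s$ of Lemma~\ref{lem:free}, and the other by the maps of the
exceptional classes.
\begin{enumerate}
\item In degree 1 all polygons are congruent. This gives the linear relation.

\item Suppose a closed quadrilateral has two edges in one orbit at level 0, and
two in $O_3$ or two in $O_4$. Then $y',y''\in\{0,\pm2,\pm2i\}$. Both are
divisible by $\vb$, so both vanish, and the polygon consists of two opposite
pairs. Its class is determined by the angle between the two lines. This angle
is $\phi$ or $\pi/2-\phi$, where $\phi\neq\pi/4$ is the angle between the lines
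of $p$ and $\vp^2$. Let $c_1,c_2$ be the values of $c$ on these two classes.
Counting lifts gives, in case I,
\[
[u_1u_3^2]f_1=2c_1,\quad[u_1^2u_3]f_3=c_1,\quad
[u_1u_4^2]f_1=2c_2,\quad[u_1^2u_4]f_4=c_2.
\]
In case II it gives $[u_0u_3^2]f_0=[u_0^2u_3]f_3=c_1+c_2$. Up to $D_4$ these
are all the shadows concerned.

\item Let a closed polygon have the same $\beta$ as $\Pi_t$, where $t=1$ or
$t=1+i$. Then $y'$ satisfies (\ref{eq:dom1}), so $|t'|\leq|t|$. Also
$y'\equiv\vb t\pmod2$, so $t'\equiv t\pmod 2$. Hence $t'$ is a unit multiple of
$t$. The values $t'=\pm it$ violate (\ref{eq:dom1}), because
$|\re\vb t|>|\im\vb t|$. So $t'=\pm t$, and likewise $t''=\pm t$.

After applying an element of $G$ we have $t'=t''=t$. The net counts in $O_3$
and $O_4$ are then as large as $\beta$ allows, which determines those edges.
Equation (\ref{eq:zero}) determines the edges at level 0. (In case II this uses
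$|\im\omega\vp t|=\beta_0$.) So the closed polygons with this $\beta$ are just
the four $G$-images of $\Pi_t$.

\item The polygon $\Pi_t$ has four distinct edge vectors, and no nontrivial
symmetry in $D_4$. By (\ref{eq:sym}), $-\tau$ fixes $\Pi_1$. Up to sign it
exchanges the edges $\omega p$ and $v$, and the edges $i\omega p$ and $iv$.
Similarly $-i\tau$ fixes $\Pi_{1+i}$. Up to sign it exchanges $\omega p$ and
$iv$, and also $i\omega p$ and $v$. By (\ref{eq:class}), the four markings of
$\Pi_t$ fall into exactly two classes.

Fix $k$, and count the $G$-images of $\Pi_t$ that contain $-k$. There is one if
$k\in O_3\cup O_4$. There are two, in the same class, if $k\in O_1\cup O_2$.
There are two, one in each class, if $k\in O_0$. Since $\beta_3\neq\beta_4$,
the shadows for different marked orbits are not related by $D_4$. Eliminating
the two values of $c$ gives the stated relations for $m_1$ and $m_2$.
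\end{enumerate}
\end{pf}

\subsection{Discussion}

Table 1 gives the first examples. For $\kappa^2=25$ the field is
\[
2u_1\cos5x+2u_2\cos5y+4u_3\cos3x\cos4y+4u_4\cos4x\cos3y.
\]
The rotations impose one linear relation, and two relations in each of the
degrees 3, 5 and 7. They impose nothing further, even on smooth maps.

\begin{table}[h]
\begin{center}
Table 1. Rotational constraints with NBC for one critical wavenumber

\vspace{3mm}
\begin{tabular}{cccc}
\underline{$\kappa^2$}&\underline{Modes}&\underline{$(a,b)$}&
\underline{Degrees of the constraints}\\[3pt]
25&$(5,0),\ (4,3)$&$(2,1)$&$1,3,3,5,5,7,7$\\
50&$(5,5),\ (7,1)$&$(2,1)$&$1,3,5,7$\\
169&$(13,0),\ (12,5)$&$(3,2)$&$1,3,3,9,9,11,11$\\
289&$(17,0),\ (15,8)$&$(4,1)$&$1,3,3,9,9,15,15$
\end{tabular}
\end{center}
\underline{Notes:} Modes are listed up to $D_4$. With PBC each of these cases
has constraints in every odd degree.
\end{table}

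A gradient map on $V_N$ has the form $f_O=|O|^{-1}\partial W/\partial u_O$.
Substitution shows that such a map satisfies all the nonlinear relations of
Theorem~\ref{th:twelve}. So for a variational problem with $N=12$, the only
effect of hidden rotations on the Neumann normal form is the degeneracy of the
linear term. Any nonlinear signature of the rotations must be sought in the
non-gradient part.

Taking $\kappa=p$ gives a constraint of degree $4a-1>2\sqrt{2\kappa}-1$. For a
single wavenumber, the worst-case growth exponent of the last constraint thus
lies between $1/2$ and $1$. We have not determined it. For two wavenumbers it
is $1$, by Theorem~\ref{th:main} and Proposition~\ref{pr:sharp}.

\section{Rectangles and cubes}

The definitions carry over to other boxes. For the rectangle
$[0,\pi]\times[0,\pi/r]$ with $r\neq1$, the wave vectors lie in $\Z+ir\Z$, and
$D_4$ is replaced by the point group $G$ of this lattice. For the cube
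$[0,\pi]^3$ they lie in $\Z^3$. In that case $G$ consists of the eight sign
changes, $D_4$ is replaced by the group $H$ of signed permutations, and the
Euclidean group is ${\cal E}(3)$. Lemmas \ref{lem:mel} and \ref{lem:span} hold
as before. So do step 2 of Lemma~\ref{lem:tri} and the deduction of
Lemma~\ref{lem:smooth} from Lemma~\ref{lem:tri}. Hence Theorem~\ref{th:main}
holds, with some finite $D$, whenever every shadow of large degree has a lift
satisfying (\ref{eq:strict}).

\begin{theorem}\label{th:other}
\begin{enumerate}
\item For the rectangle with $r\neq1$, the number of rotational constraints is
finite for every finite set of critical wavenumbers if and only if
$r\notin\Q\cup\sqrt3\,\Q$.
\item For the cube, the number is finite if no critical wavenumber is an
integer. It is infinite for the single wavenumber $\kappa=5$.
\end{enumerate}
\end{theorem}
\begin{pf}
\begin{enumerate}
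\item If $r^2$ is irrational, the length of a lattice vector determines its
$G$-orbit. Congruent polygons then have the same shadow, and there are no
constraints.

Let $r^2$ be rational and $r\notin\Q\cup\sqrt3\,\Q$. The only roots of unity in
the imaginary quadratic field $\Q(ir)$ are then $\pm1$. In
Lemma~\ref{lem:gap} we now have $\zeta\in\Q(ir)$ and $\zeta\neq\pm1$. So $\rho$
has infinite order, and that lemma holds with $L=N$. Lemma~\ref{lem:lift}
involves only the mode numbers and is unchanged. Thus (\ref{eq:strict}) holds
in large degree.

\item If $r\in\Q$, choose $\kappa$ so that $\kappa$ and $i\kappa$ are lattice
vectors. For $O=\{\pm\kappa\}$ and for $O=\{\pm i\kappa\}$, the lifts of the
term $u_O^{2m+1}$ in $f_O$ are all congruent, with one lift for each $k$. The
two coefficients must be equal, which is a constraint for every $m$.

If $r\in\sqrt3\,\Q$, choose $\kappa$ so that $\kappa$ and $\kappa e^{i\pi/3}$
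are lattice vectors, with orbits $O$ and $O'$. The states with $u_O=u_{O'}$ and
all other coordinates zero are fixed by rotation through $\pi/3$. So every
$f\in\ME$ satisfies $f_O=f_{O'}$ on them. The map with the single component
$f_O=u_O^{2m+1}$ lies in $\MT$ and violates this, for every $m$.

\item For the cube, apply step 2 of Lemma~\ref{lem:lift} to each of the three
coordinates. Then build a lift as in step 4 of that lemma, completing each
orbit with full copies and at most three opposite pairs. This gives
$\Delta(\mu)\leq B$, with $B$ independent of the degree.

Assume that no critical wavenumber is an integer. Let $\gamma\in O(3)$ take
this lift to a polygon, and put $G'=\gamma^{-1}G\gamma$. Suppose that a
nonempty subset $S$ of the support of $\mu$ is invariant under both $G$ and
$G'$. We claim that $\gamma\in H$.

Both $S$ and $\gamma S$ are $G$-invariant subsets of $A$, and $A$ contains no
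vector on an axis. So each spans ${\bf R}^3$ or a coordinate plane. In the
planar case $\gamma$ takes a coordinate unit normal to another. In either case
the matrix of $\gamma$ is rational, and the orthogonal maps preserving $S$ form
a finite group. This group contains the reflections with normals $e_j$ and
$\gamma^{-1}e_h$. Their product has trace $4\gamma_{hj}^2-1$, which is a
rational algebraic integer. Hence $\gamma_{hj}\in\{0,\pm\frac12,\pm1\}$. A unit
vector with three such entries is a signed coordinate vector, and the claim
follows.

\item Now let $\gamma\notin H$, and put
$\Delta_*=\max\{\Delta(\mu),\Delta(\gamma\mu)\}$. By step 3, any point of the
support of $\mu$ can be moved out of the support by at most $N$ elements of
$G\cup G'$ in succession. Each move changes the value of $\mu$ by at most
$2\Delta_*$. So the degree is at most $2N^2\Delta_*$. For degrees greater than
$2N^2B$ this forces $\Delta(\gamma\mu)>B$, which gives (\ref{eq:strict}).

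\item Finally let $\kappa=5$ and $O=\{\pm(5,0,0)\}$. For $q=(0,5,0)$ and for
$q=(0,4,3)$, consider the term $u_O^{2m}u_{Gq}$ in $f_{Gq}$. Its only lift with
$k=q$ consists of the edge $q$ and $m$ opposite pairs from $O$. The two lifts
are congruent by a rotation about the first axis, and the two shadows are not
related by $H$. This gives a constraint for every $m$.
\end{enumerate}
\end{pf}

Each infinite family of constraints in this proof comes from a nonzero Neumann
state on which a hidden rotation acts. The state is a roll or a regular hexagon
pattern in the rectangle, and a roll in the cube. Matthews\cite{mat} observed
that regular hexagons cannot occur when the aspect ratio is rational. In the
square there is no such state, and Theorem~\ref{th:main} holds for every choice
of critical wavenumbers.

\end{document}
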